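\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\newcommand{\exterior}{\textstyle\bigwedge}
\newcommand{\FFl}{\mathbf{Fl}}
\newcommand{\OOmega}{\mathbf{\Omega}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\GP}{\mathfrak{G}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\edge}[1]{\;\overset{#1}{\longleftrightarrow}\;}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the $G_2$ Chern class formulas]{An elementary proof of the Chern class formulas for $G_2$ Schubert loci}
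\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anderson's formulas for the classes of Schubert loci in $G_2$ flag bundles. It starts from the identity defining a nondegenerate trilinear form, and uses only linear algebra and basic intersection theory. No octonions, algebraic groups, classifying spaces, or presentations of Chow rings are needed. The formulas are proved with integer coefficients, over any base variety, for forms with values in any line bundle.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two flags in a vector space have a relative position, recorded by the dimensions of their intersections. When the flags vary in a vector bundle, bounding these dimensions from below cuts out \emph{Schubert loci}. In the classical types, Fulton computed the classes of these loci in two steps \cite{flags,orthosymp}: he found the class of the smallest one, and obtained the others from it by the divided difference operators of Bernstein--Gelfand--Gelfand and Demazure \cite{bgg,d}. Anderson \cite{a} did the same for the following problem of type $G_2$.

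\begin{quote}
\emph{A vector bundle $V$ of rank $7$ carries a nondegenerate alternating trilinear form $\gamma$ and a $\gamma$-isotropic flag. Compute the classes of the twelve Schubert loci in the bundle of all $\gamma$-isotropic flags in $V$.}
\end{quote}

The final calculation in \cite[\S6]{a} is brief, but it rests on a good deal of preparation. The structure of isotropic flags comes from octonion algebras and the representation theory of $G_2$ \cite[\S3, Appendix~A]{a}. The Chern roots come from a splitting principle. The factor $\frac12$ in the answer comes from the integral Chow ring of a quadric bundle \cite[Appendix~B]{a}, which is computed using Totaro's Chow rings of classifying spaces \cite{t}. For the splitting principle, the parametrizations of Schubert cells, and the action of the divided differences, the reader is sent to \cite{thesis}. One can instead check the class of the smallest locus by localization, in the spirit of Graham's work on the diagonal \cite{g}; see \cite[\S2.6]{a}. That route still requires identifying the flag variety with $G/B$ and the rank loci with orbit closures, and then passing from a classifying space to a general base.

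Our purpose is to prove the theorem without this preparation. We keep the two steps, since the statement is built on them. Three observations replace the rest.
\begin{enumerate}
\item The quadratic form and the relations among the Chern roots can be read off from the $2$-form $\gamma(u,\cdot,\cdot)$ and its Pfaffians (\S\ref{sec:forms}).
\item For an isotropic vector $u$, the position of $u$ relative to the fixed flag determines the position of the kernel of this $2$-form. This takes a few lines, and it does the work of the Bruhat decomposition (\S\ref{sec:geometry}).
\item Anderson's polynomial for the smallest locus is half a product of six linear forms. These are the classes of six successive divisors, exactly one of which is double (\S\ref{sec:divdiff}).
\end{enumerate}
In \S\ref{sec:integral} we show that the factor $\frac12$ causes no ambiguity, even when there is $2$-torsion. No result of \cite{a} or \cite{thesis} is used.

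Several of the ingredients are known. The definitions and the formula are Anderson's, as is the idea of reaching the smallest locus through $\P(F_3)$ and $\P(F_1)$; our sixth divisor is his. Imposing one condition at a time, at the cost of a factor $2$ on an odd quadric, is familiar from type $B$; compare Anderson--Fulton \cite{af}. The facts in Lemma~\ref{lemma:kernel} belong to the geometry of Tits's generalized hexagon \cite{tits}; for treatments using octonions, see \cite{a,bh,gow}. The Pfaffian construction of the quadratic form appears in Draisma--Shaw \cite[\S3]{ds}, and the description of divided differences by $\P^1$-bundles goes back to \cite{bgg,d}. What we add is a direct path from the defining identity to the theorem.

\medskip
\noindent
{\it Notation and conventions.} As in \cite{a}, the ground field $k$ is algebraically closed, of characteristic different from $2$. Varieties are reduced and irreducible, but may be singular. Loci defined by conditions on closed points carry the reduced structure. We write $\P(E)$ for the bundle of lines in $E$, and omit pullbacks of bundles from the notation.

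We work in Chow groups $A_*$. Besides the formal properties of Chern classes \cite[Theorem~3.2]{it}, we use the following facts.
\begin{itemize}
\item[(I1)] If a line bundle $M$ on a variety $Y$ has a nonzero section, the divisor of that section has class $c_1(M)\cap[Y]$ \cite[\S2.5]{it}.
\item[(I2)] Let $\pi:\P(E)\to Y$ be a $\P^1$-bundle, and let $\xi=c_1(\mathcal{O}(1))$. Then $\pi_*\pi^*z=0$ and $\pi_*(\xi\cap\pi^*z)=z$, and every class on $\P(E)$ has the form $\pi^*z_0+\xi\cap\pi^*z_1$ \cite[Proposition~3.1, Theorem~3.3]{it}.
\item[(I3)] A closed embedding of varieties smooth over a common base is regular. Its Gysin pullback preserves fundamental classes and commutes with Chern classes \cite[B.7, \S\S6.2--6.3]{it}.
\end{itemize}
The third is needed only in the last paragraph of the proof.

\section{Overview} \label{sec:overview}

Here we recall the definitions of \cite{a} and state the theorem. The assertions made along the way about isotropic spaces are proved in \S\ref{sec:forms}.

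\subsection{Compatible forms}

An alternating trilinear form $\gamma$ on a $7$-dimensional space $V$ is \define{nondegenerate} if there is a nondegenerate symmetric bilinear form $\beta$ such that
\begin{equation} \label{eqn:compatible}
2\,\beta(u\times z,\,u\times z)=\beta(u,u)\,\beta(z,z)-\beta(u,z)^2
\end{equation}
for all $u,z\in V$, where $u\times z$ is defined by $\beta(u\times z,\cdot)=\gamma(u,z,\cdot)$. Such a $\beta$ is called \define{compatible} with $\gamma$. For $u\neq0$, put
\[
E_u=\{z\in V \mid \gamma(u,z,\cdot)=0\}=\{z\in V\mid u\times z=0\}.
\]
A plane $\langle u,z\rangle$ is \define{$\gamma$-isotropic} if $z\in E_u$, and a \define{$\gamma$-isotropic flag} $F_1\subset F_2$ consists of such a plane and a line in it. It extends to a complete flag by the rules $F_3=E_u$, where $F_1=\langle u\rangle$, and $F_{7-p}=F_p^\perp$.

\subsection{Bundles and Schubert loci}

Let $V$ be a bundle of rank $7$ on a variety $X$, let $L$ be a line bundle, and let $\gamma:\exterior^3V\to L$ be nondegenerate on every fiber. Fix a $\gamma$-isotropic flag of subbundles $F_\bullet$. Write $\FFl\to X$ for the bundle of all $\gamma$-isotropic flags, and $S_\bullet$ for its tautological complete flag.

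The Weyl group $W$ is generated by the permutations $s=(1\,2)(3\,5)(6\,7)$ and $t=(2\,3)(5\,6)$. We name $w\in W$ by its first two values $w(1)\,w(2)$. Right multiplication by $s$ and $t$ arranges the twelve elements in two chains, along which the length $\ell$ increases from $0$ to $6$:
\begin{equation} \label{eqn:chains}
\begin{gathered}
12\edge{s}21\edge{t}25\edge{s}52\edge{t}57\edge{s}75\edge{t}76,\\
12\edge{t}13\edge{s}31\edge{t}36\edge{s}63\edge{t}67\edge{s}76.
\end{gathered}
\end{equation}
The longest element $w_0=76$ is $i\mapsto 8-i$, and it is central. With $r_w(q,p)=\#\{i\leq q\mid w(i)\leq p\}$, the \define{Schubert loci} are
\[
\OOmega_w=\{\rk(F_p\to V/S_{7-q})\leq r_w(q,p)\text{ for }q=1,2\text{ and all }p\}\subseteq\FFl .
\]

\subsection{Chern class formulas}

The polynomial ring $R=\Z[x_1,x_2,y_1,y_2,v]$ acts on $A_*\FFl$ through
\[
x_i=-c_1(S_i/S_{i-1}),\qquad y_i=c_1(F_i/F_{i-1}),\qquad v=c_1(V)-2\,c_1(L).
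\]
Define further elements of $R$ by
\begin{equation} \label{eqn:roots}
x_3=x_1-x_2-v,\qquad y_3=y_1-y_2+v,\qquad y_4=v,\qquad y_{8-p}=2v-y_p .
\end{equation}
Let $s$ act on $R$ by exchanging $x_1$ and $x_2$, and let $t$ act by exchanging $x_2$ and $x_3$, so that $t$ fixes $x_1$. Both fix $y_1,y_2,v$. The \define{divided difference operators} are
\[
\partial_sf=\frac{f-s(f)}{x_1-x_2},\qquad \partial_tf=\frac{f-t(f)}{x_2-x_3},
\]
and $\partial_w=\partial_{\sigma_1}\cdots\partial_{\sigma_m}$ for a reduced word $w=\sigma_1\cdots\sigma_m$. (Only $w_0$ has two reduced words, and the proof applies to either.) Put
\begin{align*}
a&=(x_1-y_1+2v)(x_1-y_2+2v)(x_1-y_1+y_2+v),\\
b&=(x_1+y_2)(x_1+y_1-y_2+v)(x_2-x_1-y_2+v),\\
\rho&=\kappa(x_1+v,\,x_2+v)-\kappa(y_1-v,\,y_2-v),
\end{align*}
where $\kappa(\xi,\eta)=\xi^2-\xi\eta+\eta^2$.

\begin{theorem}[Anderson] \label{thm:main}
Let $\GP_{w_0}=\frac12\,ab$ and $\GP_w=\partial_{w_0w^{-1}}\GP_{w_0}$. Then
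\[
[\OOmega_w]=\GP_w
\]
for every $w\in W$. This holds with integer coefficients, in the following sense.
\begin{enumerate}
\item[(a)] $2\,[\OOmega_w]=(2\,\GP_w)\cap[\FFl]$ in $A_*\FFl$.
\item[(b)] One can write $\GP_w=f+g\cdot\frac a2+h\cdot\frac\rho2$ with $f,g,h\in R$, and for every such expression,
\[
[\OOmega_w]=f\cap[\FFl]+g\cap[\OOmega_{sts}]\quad\text{in }A_*\FFl.
\]
\end{enumerate}
\end{theorem}

Part (a) is proved in \S\ref{sec:divdiff}, and it determines $[\OOmega_w]$ when there is no $2$-torsion. Part (b), proved in \S\ref{sec:integral}, says which half to take in general: read $a/2$ as $[\OOmega_{sts}]$, and $\rho/2$ as zero.

If $L$ and $\det V$ are trivial, then $v=0$, and multiplying out gives
\begin{align*}
\GP_{w_0}={}&\tfrac12\,(x_1^3-2x_1^2y_1+x_1y_1^2-x_1y_2^2+x_1y_1y_2-y_1^2y_2+y_1y_2^2)\\
&\times(x_1^2+x_1y_1+y_1y_2-y_2^2)(x_2-x_1-y_2).
\end{align*}
This is \cite[Theorem~2.4]{a}. In the twisted setting of \cite[\S5.5]{a}, one has $L\cong M^{\otimes3}$ and $\det V\cong M^{\otimes7}$, so $v=c_1(M)$ and we recover \cite[Theorem~6.4]{a}. For the translation into cohomology, see Remark~\ref{rmk:cohomology}.

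\section{Pfaffians and compatible forms} \label{sec:forms}

\subsection{Forms}

In this subsection $V$ is a vector space with compatible forms $\gamma$ and $\beta$. Call a vector or a subspace \define{null} if $\beta$ vanishes on it. The map $m_u(z)=u\times z$ is skew-adjoint, because $\gamma$ is alternating. Polarizing \eqref{eqn:compatible} in $z$ therefore gives
\begin{equation} \label{eqn:square}
2\,u\times(u\times z)=\beta(u,z)\,u-\beta(u,u)\,z .
\end{equation}

\begin{lemma} \label{lemma:kernel}
If $u$ is not null, then $E_u=\langle u\rangle$. For nonzero null vectors $u$ and $u'$:
\begin{enumerate}
\item[(a)] $E_u$ is null of dimension $3$, and $u\times E_u^\perp=\langle u\rangle$;
\item[(b)] $E_u\cap E_{u'}\neq0$ if and only if $\beta(u,u')=0$;
\item[(c)] $E_u=E_{u'}$ only if $\langle u\rangle=\langle u'\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\times z=0$ with $u$ and $z$ independent, then $u$ is null by \eqref{eqn:square}, and by symmetry so is $z$. This proves the first assertion. It also shows that $E_u$ is null when $u$ is, so $\dim E_u\leq3$.

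(a) By \eqref{eqn:square}, the image of $m_u^2$ is $\langle u\rangle$. Hence $6=\dim\ker m_u^2\leq2\dim E_u$, and $\dim E_u=3$. The image of the skew-adjoint map $m_u$ is $E_u^\perp$, so $m_u(E_u^\perp)=\langle u\rangle$.

(b) If $0\neq z\in E_u\cap E_{u'}$, then $u$ and $u'$ lie in the null space $E_z$. Conversely, if $\beta(u,u')=0$, then $u\times u'$ lies in $E_u\cap E_{u'}$ by \eqref{eqn:square}. If this vector is zero, then $u$ itself lies in the intersection.

(c) Suppose $E_u=E_{u'}=E$ with $u$ and $u'$ independent. For $z\in\langle u,u'\rangle$, the form $\gamma(z,\cdot,\cdot)$ descends to the $4$-dimensional space $V/E$. Its Pfaffian is a quadratic form in $z$, so it vanishes at some $z\neq0$. Then $\dim E_z>3$, which is impossible.
\end{proof}

\subsection{Bundles}

Return to the bundle $V$ on $X$. On $\P(V)$, with tautological line bundle $S_1$, the form $\gamma$ induces an alternating form on the rank $6$ bundle $V/S_1$, with values in $S_1^*\otimes L$. Its Pfaffian is a section of
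\[
\det(V/S_1)^*\otimes(S_1^*\otimes L)^{\otimes3}=\mathcal{O}(2)\otimes N,\qquad N=\det V^*\otimes L^{\otimes3}.
\]
In other words, it is an $N$-valued quadratic form $\varphi$ on $V$. It vanishes at $u\neq 0$ exactly when $E_u\neq\langle u\rangle$, that is, when $u$ is null. So on each fiber, $\varphi(u)$ is a nonzero constant multiple of $\beta(u,u)$, for any compatible $\beta$. We use $\varphi$ to form orthogonal complements of subbundles.

The quadric bundle $\QQ=\{\varphi=0\}\subset\P(V)$ is smooth over $X$. By Lemma~\ref{lemma:kernel}(a), the spaces $E_u$ form a rank $3$ subbundle $S_3\subset V$ on $\QQ$. Let $\GG$ be the locus of $\gamma$-isotropic planes in the Grassmann bundle. From the definition of a flag, $\FFl$ is a $\P^1$-bundle in two ways:
\[
\pi_s:\FFl=\P(S_2)\to\GG,\qquad \pi_t:\FFl=\P(S_3/S_1)\to\QQ .
\]
In particular, $\FFl$ is a variety, smooth over $X$.

\begin{lemma} \label{lemma:roots}
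The classes $x_3=-c_1(S_3/S_2)$ and $y_p=c_1(F_p/F_{p-1})$ satisfy \eqref{eqn:roots}.
\end{lemma}

\begin{proof}
The form $\varphi$ pairs $F_p/F_{p-1}$ perfectly with $F_{8-p}/F_{7-p}$. Hence $y_p+y_{8-p}=c_1(N)=2y_4$, and $c_1(V)=7y_4$. On each fiber we have $F_1\times F_3=0$ and $F_1\times F_4=F_1$, by Lemma~\ref{lemma:kernel}(a), so $\gamma$ induces an isomorphism
\[
F_1\otimes(F_4/F_3)\otimes(V/F_6)\cong L .
\]
Thus $c_1(L)=3y_4$, and $v=y_4$.

The alternating form induced by $\gamma$ on the rank $4$ bundle $V/S_3$ is nondegenerate. Its Pfaffian is therefore an isomorphism $\det(V/S_3)\cong(S_1^*\otimes L)^{\otimes2}$, and
\[
c_1(S_3)=2\,c_1(S_1)+v .
\]
This is the formula for $x_3$. The same argument for $V/F_3$ gives the formula for $y_3$.
\end{proof}

\section{Geometry of $G_2$ flags} \label{sec:geometry}

\subsection{Relative position}

Work in one fiber of $V$. The \define{level} of a nonzero vector is the least $p$ such that it lies in $F_p$. Let $\lambda(S)$ be the set of levels occurring in a subspace $S$, so that
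\[
\dim(S\cap F_p)=\#\{i\in\lambda(S)\mid i\leq p\}.
\]
Since $F_p^\perp=F_{7-p}$, vectors of levels $p$ and $8-p$ are never orthogonal. In particular, no null vector has level $4$.

\begin{lemma} \label{lemma:table}
The level $i$ of a nonzero null vector $u$ determines $\lambda(E_u)$, as follows:
\[
\begin{array}{c|cccccc}
i&1&2&3&5&6&7\\ \hline
\lambda(E_u)&\{1,2,3\}&\{1,2,5\}&\{1,3,6\}&\{2,5,7\}&\{3,6,7\}&\{5,6,7\}
\end{array}
\]
\end{lemma}

\begin{proof}
The set $\lambda(E_u)$ contains $i$. Since $E_u$ is null of dimension $3$, it contains exactly one member of each of the pairs $\{1,7\}$, $\{2,6\}$, $\{3,5\}$. Let $u'$ span $F_1$, so that $F_3=E_{u'}$. By Lemma~\ref{lemma:kernel},
\begin{align*}
1\in\lambda(E_u)&\iff u\times u'=0\iff i\leq3,\\
\lambda(E_u)=\{1,2,3\}&\iff E_u=E_{u'}\iff i=1,\\
\lambda(E_u)=\{5,6,7\}&\iff E_u\cap E_{u'}=0\iff \beta(u,u')\neq 0\iff i=7 .
\end{align*}
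For each $i$, this leaves only the set in the table.
\end{proof}

Say a flag $S_\bullet$ has \define{position} $ij$ if $\lambda(S_1)=\{i\}$ and $\lambda(S_2)=\{i,j\}$. Since $S_2\subset S_3$, the table shows that every position is one of the twelve elements in \eqref{eqn:chains}. There an edge labelled $s$ exchanges $i$ and $j$, and an edge labelled $t$ joins the two positions with the same $i$.

\subsection{Schubert loci}

Let $C_w\subset\FFl$ be the set of flags in position $w$, and define closed sets
\[
\XX_w=\{\dim(S_q\cap F_p)\geq r_w(q,p)\text{ for }q=1,2\text{ and all }p\}.
\]
The map $F_p\to V/S_q^\perp$ has rank $q-\dim(S_q\cap F_{7-p})$, and $q-r_w(q,p)=r_{w_0w}(q,7-p)$. Hence
\[
\OOmega_w=\XX_{w_0w}.
\]
For example, $\OOmega_{w_0}=\XX_{12}\cong X$ is the section $S_\bullet=F_\bullet$, and $\OOmega_{sts}=\XX_{36}$.

A flag in position $i'j'$ lies in $\XX_{ij}$ exactly when $i'\leq i$, $\min(i',j')\leq\min(i,j)$, and $\max(i',j')\leq\max(i,j)$. For this partial order, each entry of \eqref{eqn:chains} lies below both entries of the next column, and distinct entries of one column are incomparable. Therefore
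\begin{equation} \label{eqn:union}
\XX_w=C_w\;\cup\bigcup_{\ell(w')<\ell(w)}C_{w'} .
\end{equation}

\begin{proposition} \label{prop:step}
Every $\XX_w$ is a variety mapping onto $X$. If $\sigma\in\{s,t\}$ and $\ell(w\sigma)>\ell(w)$, then $\pi_\sigma$ maps $\XX_w$ birationally onto its image, and $\XX_{w\sigma}=\pi_\sigma^{-1}\pi_\sigma(\XX_w)$.
\end{proposition}

\begin{proof}
In a fiber of $\pi_s$, the plane $S_2$ is fixed; say $\lambda(S_2)=\{i,j\}$ with $i<j$. One point of the fiber has position $ij$, and the others have position $ji$. In a fiber of $\pi_t$, the spaces $S_1\subset S_3$ are fixed; say $\lambda(S_1)=\{i\}$ and $\lambda(S_3)=\{i,j,j'\}$ with $j<j'$. One point has position $ij$, and the others have position $ij'$. The special points are, respectively,
\begin{equation} \label{eqn:section}
S_1=S_2\cap F_i\qquad\text{and}\qquad S_2=S_1+(S_3\cap F_j).
\end{equation}
So the positions in a fiber of $\pi_\sigma$ are the two ends of a $\sigma$-edge, and the shorter one occurs exactly once.

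In \eqref{eqn:chains}, adjoining to the positions in $\XX_w$ their neighbors along $\sigma$-edges gives the positions in $\XX_{w\sigma}$. Thus $\XX_{w\sigma}=\pi_\sigma^{-1}\pi_\sigma(\XX_w)$. By induction from $\XX_{12}\cong X$, each $\XX_w$ is irreducible and maps onto $X$, and each $C_w$ is nonempty.

By \eqref{eqn:union}, the complement of $C_w$ in $\XX_w$ is a union of smaller loci $\XX_{w'}$, so it is closed. A fiber through $C_w$ meets $\XX_w$ only at its special point. Hence $U=\pi_\sigma(C_w)$ is open in $\pi_\sigma(\XX_w)$. Over $U$, the intersections and the sum in \eqref{eqn:section} have constant rank, so they are subbundles. They define a morphism $U\to C_w$ inverse to $\pi_\sigma$.
\end{proof}

\section{Divided difference operators and Chern class formulas} \label{sec:divdiff}

We first compute the class of the smallest locus. In the notation of \eqref{eqn:roots},
\[
a=(x_1+y_7)(x_1+y_6)(x_1+y_5),\qquad b=(x_1+y_3)(x_1+y_2)(-x_3-y_2).
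\]

\begin{proposition} \label{prop:top}
We have $a\cap[\FFl]=2\,[\XX_{36}]$ and $b\cap[\XX_{36}]=[\XX_{12}]$.
\end{proposition}

\begin{proof}
Let $Z_p$ be the locus where $S_1\subseteq F_p$. By \eqref{eqn:union}, the loci $Z_7,Z_6,\ldots,Z_1$ are the varieties
\[
\FFl\supset\XX_{67}\supset\XX_{57}\supset\XX_{36}=\XX_{36}\supset\XX_{25}\supset\XX_{13}.
\]
On $Z_p$, the map $S_1\to F_p/F_{p-1}$ is a section of a line bundle with first Chern class $x_1+y_p$. For $p=7,6,5,3,2$, its divisor is a multiple of $Z_{p-1}$.

The multiplicity can be computed over the generic point of $X$. The zero scheme of $S_1\to V/F_p$ is a $\P^1$-bundle over the scheme $\{\varphi=0\}\subseteq\P(F_p)$. The restriction of $\varphi$ to $F_p$ has rank $7,5,3,1$ for $p=7,6,5,4$, and is zero for $p\leq3$. So this scheme is reduced for $p\neq4$, and for $p=4$ it is the plane $\P(F_3)$ doubled. By (I1),
\begin{equation} \label{eqn:divisors}
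(x_1+y_p)\cap[Z_p]=\begin{cases}[Z_{p-1}]&\text{if }p=7,6,3,2,\\ 2\,[Z_3]&\text{if }p=5.\end{cases}
\end{equation}
Finally, $Z_1=\P(F_3/F_1)$, and on it the map $F_2/F_1\to S_3/S_2$ vanishes simply along the section $\XX_{12}$. Thus $(-x_3-y_2)\cap[Z_1]=[\XX_{12}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $D_\sigma=\pi_\sigma^*\pi_{\sigma*}$, acting on $A_*\FFl$. Proposition~\ref{prop:step} gives
\begin{equation} \label{eqn:step}
D_\sigma[\XX_w]=[\XX_{w\sigma}]\qquad\text{if }\ell(w\sigma)>\ell(w).
\end{equation}
Let $(\xi,\eta)$ be $(x_1,x_2)$ if $\sigma=s$, and $(x_2,x_3)$ if $\sigma=t$. In both cases $R=\Z[\xi,\eta,y_1,y_2,v]$, and $\xi$ is the class of $\mathcal{O}(1)$ for $\pi_\sigma$. Any $f\in R$ can be written as $f_0+f_1\xi$ with $f_0$ and $f_1$ symmetric in $\xi$ and $\eta$, and then $f_1=\partial_\sigma f$. By Lemma~\ref{lemma:roots}, $f_0$ and $f_1$ are polynomials in Chern classes of bundles on the base of $\pi_\sigma$. So (I2) and the projection formula give
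\begin{equation} \label{eqn:pushpull}
D_\sigma(f\cap\pi_\sigma^*z)=\partial_\sigma f\cap\pi_\sigma^*z
\end{equation}
for every class $z$ on that base. In particular, $D_\sigma(f\cap[\FFl])=\partial_\sigma f\cap[\FFl]$.

Take a reduced word $w_0w^{-1}=\sigma_1\cdots\sigma_m$. Since $w_0$ is central, $w_0w=\sigma_m\cdots\sigma_1$, so \eqref{eqn:step} gives
\begin{equation} \label{eqn:word}
[\OOmega_w]=D_{\sigma_1}\cdots D_{\sigma_m}[\XX_{12}].
\end{equation}
By Proposition~\ref{prop:top}, $2\,[\XX_{12}]=ab\cap[\FFl]$. Hence $2\,[\OOmega_w]=\partial_{w_0w^{-1}}(ab)\cap[\FFl]$.
\end{proof}

\section{Integer coefficients} \label{sec:integral}

To divide by $2$, we run the same argument while keeping track of $\alpha=[\OOmega_{sts}]=[\XX_{36}]$. This takes one more divisor.

\begin{lemma} \label{lemma:half}
Let $d=(x_1+y_7)(x_2+y_7)$. Then $\partial_s\rho=\partial_t\rho=0$, and
\[
\partial_t\tfrac a2=0,\qquad \partial_s\tfrac a2=d+\tfrac\rho2,\qquad D_t\alpha=0,\qquad D_s\alpha=d\cap[\FFl].
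\]
\end{lemma}

\begin{proof}
Using $x_i+v$ and $y_i-v$ as variables, we may check the polynomial identities with $v=0$. Then $\kappa(x_1,x_2)$ is fixed by $s$ and $t$, the cubic $a$ is fixed by $t$, and
\[
\partial_sa=x_1^2+x_1x_2+x_2^2-2y_1(x_1+x_2)+y_1^2+y_1y_2-y_2^2=2d+\rho .
\]
The locus $\XX_{36}$ is a union of fibers of $\pi_t$, so $D_t\alpha=0$. By \eqref{eqn:step}, $D_s\alpha=[\XX_{63}]$. On $\XX_{67}$, the map $S_2/S_1\to V/F_6$ vanishes exactly along $\XX_{63}$, by \eqref{eqn:union}. It vanishes simply: it is a nonzero linear form on the generic fiber of the $\P^1$-bundle $\XX_{67}\to\pi_t(\XX_{63})$. With \eqref{eqn:divisors} for $p=7$, this gives $[\XX_{63}]=d\cap[\FFl]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Divided differences satisfy $\partial_\sigma(gg')=\partial_\sigma g\cdot g'+\sigma(g)\,\partial_\sigma g'$. By (I2), the classes $g'\cap\pi_\sigma^*z$ span $A_*\FFl$, so \eqref{eqn:pushpull} gives the parallel rule
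\[
D_\sigma(g\cap\alpha)=\partial_\sigma g\cap\alpha+\sigma(g)\cap D_\sigma\alpha .
\]
Say a polynomial $P$ \emph{represents} a class $\zeta$ if, for some $f,g,h\in R$,
\[
P=f+g\cdot\tfrac a2+h\cdot\tfrac\rho2\qquad\text{and}\qquad \zeta=f\cap[\FFl]+g\cap\alpha .
\]
By the two product rules and Lemma~\ref{lemma:half}, $\partial_\sigma P$ then represents $D_\sigma\zeta$. Explicitly, $(f,g,h)$ is replaced by
\[
(\partial_tf,\ \partial_tg,\ \partial_th)\qquad\text{or}\qquad(\partial_sf+s(g)\,d,\ \partial_sg,\ \partial_sh+s(g)).
\]
By Proposition~\ref{prop:top}, $\GP_{w_0}=b\cdot\frac a2$ represents $[\XX_{12}]$. So $\GP_w$ represents $[\OOmega_w]$, by \eqref{eqn:word}.

It remains to see that the choice of $f,g,h$ does not matter. Applying $D_s$ to $a\cap[\FFl]=2\alpha$ gives $\rho\cap[\FFl]=0$. Since $\XX_{36}$ is a $\P^1$-bundle over $\P(F_3)$, it is smooth over $X$, so $\rho\cap\alpha=0$ by (I3). Now suppose $2f+ga+h\rho=0$; we must show that $f\cap[\FFl]+g\cap\alpha=0$. As $\rho$ is monic of degree $2$ in $x_2$, we may reduce $f$ and $g$ modulo $\rho$, and assume they have degree at most $1$ in $x_2$. Since $a$ does not involve $x_2$, it follows that $2f+ga=0$. Since $a$ is nonzero modulo $2$, we get $g=2g'$ and $f=-g'a$ for some $g'\in R$. The class in question is $g'\cap(2\alpha-a\cap[\FFl])=0$.
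\end{proof}

\begin{remark} \label{rmk:cohomology}
For nonsingular $X$, Theorem~\ref{thm:main} is an identity in the Chow ring, and over $\mathbb{C}$ the cycle map carries it to $H^*(\FFl,\Z)$. For singular $X$, a Chow cohomology class $c$ on $\FFl$ is determined by the classes $c\cap[\FFl\times_XX']$ for varieties $X'\to X$, because $\FFl\to X$ is smooth \cite[Proposition~17.4.2]{it}. To say that $c=[\OOmega_w]$ is to say that these are the classes of the Schubert loci over $X'$. The theorem applies to each $X'$, so it holds in Chow cohomology as well. In singular cohomology, the class of $\OOmega_w$ over a singular base is defined by pullback from the universal case. That case is approximated by nonsingular varieties, so the same formula results.
\end{remark}

\end{document}
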